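\documentclass[12pt]{article}
\usepackage{amsmath}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\Rea{{\mathrm{Re}\,}}
\newcommand{\heading}[1]{\par\vspace{.2in}\noindent{\bf #1}\par\nopagebreak\vspace{.1in}}
\newcommand{\statement}[2]{\par\vspace{.1in}\noindent{\bf #1} {\em #2}\par\vspace{.1in}}
\begin{document}
\title{A short proof of the Clunie--Hayman theorem for holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barrett and Eremenko showed that a holomorphic curve in $\P^n$ which omits
$n$ hyperplanes in general position, and has spherical derivative
$O(|z|^\sigma)$, has characteristic $O(r^{\sigma+1})$.
We derive this, with an explicit constant and for all $\sigma>-1$,
from Harnack's inequality and the intermediate value theorem.

MSC 32Q99, 30D15.
\end{abstract}

\heading{Introduction}

A holomorphic curve in $\P^n$ is represented by a holomorphic map
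$f:\C\to\C^{n+1}\setminus\{0\}$. We write $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ for the standard Hermitian product and norm in $\C^{n+1}$.
The Fubini--Study derivative $f^\#$ and the Nevanlinna--Cartan
characteristic of the curve are given by
$$(f^\#)^2=\frac{\|f\|^2\|f'\|^2-|\langle f',f\rangle|^2}{\|f\|^4},$$
$$T(r,f)=\frac1\pi\int_0^r\frac{dt}{t}\int_{|z|\le t}(f^\#)^2\,dx\,dy
=\frac1{2\pi}\int_0^{2\pi}\log\frac{\|f(re^{i\theta})\|}{\|f(0)\|}\,d\theta.$$
Let $\sigma>-1$, and suppose that
\begin{equation}\label{cond}
\limsup_{z\to\infty}|z|^{-\sigma}f^\#(z)\le K<\infty.
\end{equation}
Integration gives $T(r,f)=O(r^{2\sigma+2})$. For entire functions, that is,
for curves in $\P^1$ which omit a point, Clunie and Hayman \cite{CH}
halved the exponent. Pommerenke \cite{Pom} found another proof, with the
best constant, for $\sigma=0$. The extension to all dimensions is due to
Barrett and Eremenko \cite{BE}. We prove it in the following form.

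\statement{Theorem.}{Let $f:\C\to\P^n$ omit $n$ hyperplanes in general
position and satisfy $(\ref{cond})$. Then
\begin{equation}\label{concl}
\limsup_{r\to\infty}\frac{T(r,f)}{r^{\sigma+1}}\le KC(n,\sigma),
\end{equation}
where $C(n,\sigma)=2^{\sigma+1}(4n)^{n+2}/(\sigma+1)$. For coordinate
hyperplanes one can take $C(n,\sigma)=36\cdot2^\sigma n^{3/2}/(\sigma+1)$.}

The curve $(1,z)$ shows that $\sigma=-1$ cannot be allowed.

Curves omitting $n+1$ hyperplanes were treated earlier by Berteloot and
Duval \cite{BD} and by Tsukamoto \cite{T}. For $n$ hyperplanes and
$\sigma=0$, Eremenko \cite{E} obtained $T(r,f)=O(r)$ by a compactness
argument for subharmonic functions. Da Costa and Duval \cite{CD} proved a
stronger statement for $\sigma=0$ by an induction based on four lemmas of
potential theory and a covering lemma. Huynh and Chen \cite{HC} adapted
their method to almost complex structures on $\P^2$.

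The proof in \cite{BE} compares $\log\|f\|$ with the maximum of the
logarithms of the moduli of the $n$ zero-free coordinates, and then
estimates the Riesz measure of this maximum. The second step uses the
semi-algebraic structure of the support of the measure, the asymptotics of
its density, a lemma on Green potentials, and a count of branches at
infinity.

We need none of these. From \cite{E,BE} we keep the use of Harnack's
inequality in the largest disc where the remaining coordinate dominates,
an idea which goes back to \cite{CH}. But we use it to bound a gradient
rather than a value. The outcome is that $\nabla\log\|f\|$ is everywhere
close to the gradient of one of $n$ harmonic polynomials. Being continuous,
it cannot pass between polynomials that are far apart. So one polynomial
serves for all large $z$, and it remains to integrate.

In \cite{BE} the hyperplanes are first moved to coordinate position. This
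multiplies $K$ by a factor depending on the hyperplanes, so the estimate
obtained there contains such a factor. That estimate is proved in full in
the section ``Proof of the theorem'', with a constant of order $n^{3/2}$
in place of $n^3$ for coordinate hyperplanes. The last section has no
counterpart in \cite{BE}. Its only purpose is to remove the factor.

\heading{Preliminaries}

We assume that the curve is not constant. We may also assume that
$\sigma>0$. Indeed, let $m$ be the least positive integer for which
$\tau=m(\sigma+1)-1$ is positive; then $\tau\le\sigma+1$. The curve
$f(z^m)$ satisfies (\ref{cond}) with $\tau,mK$ in place of $\sigma,K$,
and its characteristic is $T(r^m,f)$. So if (\ref{concl}) holds for all
$\sigma>0$ with a constant of the form $2^\sigma A/(\sigma+1)$, then it
holds for all $\sigma>-1$ with $2A$ in place of $A$.

Let $\ell_1,\ldots,\ell_n$ be linear forms of norm $1$ defining the
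omitted hyperplanes. Let $p$ be a unit vector on which they all vanish,
and put $\ell_0=\langle\cdot,p\rangle$. These $n+1$ forms are independent,
so there is a constant $\kappa$ such that
$$\|w\|\le\kappa\max_{0\le j\le n}|\ell_j(w)|,\qquad w\in\C^{n+1}.$$
For coordinate hyperplanes, $\kappa=\sqrt{n+1}$. Put $f_j=\ell_j(f)$, and
choose the representation with $f_n=1$. Then
$\log^+|f_j|\le\log\|f\|$, so the $f_j$ have finite order. By Hadamard's
theorem,
$$f_j=e^{P_j},\qquad 1\le j\le n,$$
with polynomials $P_j$.

We shall work with the continuous function
$$\alpha=2\frac{\partial}{\partial z}\log\|f\|
=\frac{\langle f',f\rangle}{\|f\|^2}.$$
Recall that $|\nabla v|=|2\,\partial v/\partial z|$ for real $v$. The
definition of $f^\#$ says that $\|f'-\alpha f\|=f^\#\|f\|$. Hence, if
$\phi=\ell(f)$ for a linear form $\ell$ of norm $1$, then
\begin{equation}\label{basic}
\left|\frac{\phi'}{\phi}-\alpha\right|\le\frac{\|f\|}{|\phi|}\,f^\#
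\end{equation}
wherever $\phi\ne0$. In particular,
\begin{equation}\label{top}
\left|\frac{f_j'}{f_j}-\alpha\right|\le\kappa f^\#
\quad\mbox{at the points where}\quad |f_j|=\max_{0\le k\le n}|f_k|.
\end{equation}

The first inequality in the following lemma is classical, and the second
is Lemma 1 of \cite{E}.

\statement{Lemma.}{Let $v$ be harmonic and non-negative in the closed
disc $|z-a|\le R$. Then $|\nabla v(a)|\le2v(a)/R$. If $v(b)=0$ at a
boundary point $b$, then $v(a)\le2R|\nabla v(b)|$, and consequently
$|\nabla v(a)|\le4|\nabla v(b)|$.}

{\em Proof.} Harnack's inequality
$$v(z)\ge\frac{R-|z-a|}{R+|z-a|}\,v(a)$$
is an equality at $a$, so every directional derivative of $v$ at $a$ is
at least $-2v(a)/R$. It is also an equality at $b$, so the inner normal
derivative at $b$ is at least $v(a)/(2R)$.

\heading{Proof of the theorem}

Put
$$\delta(z)=\min_{1\le j\le n}|\alpha(z)-P_j'(z)|,\qquad
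\gamma=\limsup_{z\to\infty}|z|^{-\sigma}\delta(z).$$

\statement{Proposition 1.}{$\gamma\le9\cdot2^\sigma\kappa K$.}

{\em Proof.} Let $D$ be the open set where $|f_0|>\max_{j\ge1}|f_j|$.
There is a point $z_0\notin D$, for otherwise all $f_j/f_0$ would be
constant by Liouville's theorem. If $a\notin D$, then
$\delta(a)\le\kappa f^\#(a)$ by (\ref{top}).

Let $a\in D$, and let $b$ be a point outside $D$ nearest to $a$. Then
$|b|\le2|a|+|z_0|$, and $|f_0(b)|=|f_k(b)|=\max_j|f_j(b)|$ for some
$k\ge1$. The Lemma applies to $v=\log|f_0/f_k|$ in the disc
$|z-a|\le|b-a|$. Using (\ref{top}) twice at $b$, we get
$$\left|\frac{f_0'}{f_0}-P_k'\right|(a)
\le4\left|\frac{f_0'}{f_0}-P_k'\right|(b)\le8\kappa f^\#(b).$$
Also $|\alpha-f_0'/f_0|(a)\le\kappa f^\#(a)$ by (\ref{top}). Thus for
every $a$,
$$\delta(a)\le9\kappa M(a),\quad\mbox{where}\quad
M(a)=\max_{|z|\le2|a|+|z_0|}f^\#(z).$$
Since $\sigma>0$, condition (\ref{cond}) gives
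$M(a)\le(2^\sigma K+o(1))|a|^\sigma$, and the proposition follows.

\statement{Proposition 2.}{There is an index $i\ge1$ such that
$$\limsup_{z\to\infty}|z|^{-\sigma}|\alpha(z)-P_i'(z)|\le(2n-1)\gamma.$$}

{\em Proof.} Put $h_j=|z|^{-\sigma}|\alpha-P_j'|$. Choose $i$ with
$\liminf_{z\to\infty}h_i\le\gamma$, and let
$L=\limsup_{z\to\infty}h_i\le\infty$. As the $P_j$ are polynomials, the
limits
$$d_j=\lim_{z\to\infty}|z|^{-\sigma}|P_j'(z)-P_i'(z)|\in[0,\infty]$$
exist. Let $\gamma<t<L$. The sets $\{|z|>r\}$ are connected, so $h_i=t$
on a sequence tending to $\infty$. On a subsequence we have
$h_j\le\gamma+o(1)$ for a fixed $j$, and $j\ne i$ because $t>\gamma$.
The triangle inequality gives $|t-d_j|\le\gamma$. So the interval
$(\gamma,L)$ is covered by at most $n-1$ intervals of length $2\gamma$,
and $L\le(2n-1)\gamma$.
\vspace{.1in}

Now let $u=\log\|f\|-\Rea P_i$. Then $|\nabla u|=|\alpha-P_i'|$, and
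integration along the radii gives
\begin{equation}\label{growth}
u(z)\le\left(\frac{(2n-1)\gamma}{\sigma+1}+o(1)\right)|z|^{\sigma+1},
\qquad z\to\infty.
\end{equation}
Since $\Rea P_i$ is harmonic, $T(r,f)$ is the mean value of $u-u(0)$ on
the circle $|z|=r$. Hence
\begin{equation}\label{final}
\limsup_{r\to\infty}\frac{T(r,f)}{r^{\sigma+1}}
\le\frac{(2n-1)\gamma}{\sigma+1}.
\end{equation}
By Proposition 1 and the reduction to $\sigma>0$, inequality
(\ref{concl}) holds for all $\sigma>-1$ with the constant
$$18\cdot2^\sigma(2n-1)\kappa/(\sigma+1).$$
This is the result of \cite{BE}. For coordinate hyperplanes we have
$(2n-1)\kappa\le2n^{3/2}$, which gives the second constant in the Theorem.

\heading{Dependence on the hyperplanes}

To eliminate $\kappa$, and obtain the first constant in the Theorem, it is
enough to insert the following estimate in (\ref{final}). We still assume
that $\sigma>0$.

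\statement{Proposition 3.}{$\gamma\le2^{\sigma+1}(4n)^{n+1}K$.}

The tools are standard: Hopf's barrier, used as in \cite[Lemme 1]{CD},
rescaling, and the differential equation of an exponential sum.
\vspace{.1in}

{\em Proof.} By Proposition 1, $\Lambda=(2n-1)\gamma$ is finite, and we
may assume that $K>0$. Dividing $f$ by $f_i$, which does not change
$\delta$, we make $P_i=0$. Then $\Rea P_j\le\log\|f\|=u$, so
(\ref{growth}) bounds the degree and the leading coefficient of $P_j$.
Together with Proposition 2 this gives
\begin{equation}\label{apriori}
|\alpha|,\ |P_j'|\le(\Lambda+o(1))|z|^\sigma,\qquad P_j''=O(|z|^{\sigma-1}).
\end{equation}
Put $g=f-f_0p$, so that
$$\|f\|^2=|f_0|^2+\|g\|^2,\qquad
\max_{j\ge1}|f_j|\le\|g\|\le\kappa\max_{j\ge1}|f_j|.$$
Let $a\to\infty$ along a sequence on which
$|a|^{-\sigma}\delta(a)\to\gamma$. Let $b$ be a point nearest to $a$ at
which $|f_0|\le\|g\|$, and put $R=|b-a|$. Since $z_0$ is such a point,
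$f^\#(b)\le M(a)$. After passing to a subsequence we have two cases.
\vspace{.1in}

Case 1. $R|a|^\sigma\to\infty$. In the disc $|z-a|\le R$ the function
$v=\log(|f_0|/\|g\|)$ is smooth, superharmonic and non-negative, and
$v(b)=0$. The harmonic functions $v_j=\log|f_0/f_j|$, $j\ge1$, satisfy
$v\le\min_jv_j\le v+\log\kappa$. Put $\mu=\min_j|\nabla v_j(a)|$. By
Harnack's inequality and the Lemma, $v_j\ge v_j(a)/3\ge R\mu/6$ on the
circle $|z-a|=R/2$. The minimum principle gives
$$v(z)\ge\left(\frac{R\mu}{6}-\log\kappa\right)\log_2\frac{R}{|z-a|},
\qquad R/2\le|z-a|\le R,$$
and therefore $R|\nabla v(b)|\ge R\mu/6-\log\kappa$. On the other hand,
(\ref{basic}) applied at $b$ to $\ell_0$ and to
$\langle\cdot,g(b)\rangle/\|g(b)\|$ gives
$|\nabla v(b)|\le2\sqrt2f^\#(b)\le3M(a)$. Using (\ref{basic}) for $\ell_0$
at $a$, we obtain
$$\delta(a)\le\mu+2f^\#(a)\le20M(a)+6R^{-1}\log\kappa.$$
Thus $\gamma\le20\cdot2^\sigma K$, which is sufficient.
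\vspace{.1in}

Case 2. $R|a|^\sigma$ is bounded. By (\ref{apriori}) and Montel's theorem,
along a subsequence the maps
$\zeta\mapsto f(a+|a|^{-\sigma}\zeta)/\|f(a)\|$ converge locally uniformly
to a map $F:\C\to\C^{n+1}\setminus\{0\}$, and
$|a|^{-\sigma}P_j'(a)\to\lambda_j$. Define $F_j$, $G$, $\beta$ for $F$ as
$f_j$, $g$, $\alpha$ were defined for $f$. Then
$$F^\#\le K,\quad|\beta|\le\Lambda,\quad|\lambda_j|\le\Lambda,\quad
\min_j|\beta(0)-\lambda_j|=\gamma,$$
and $F_j'=\lambda_jF_j$ for $j\ge1$. So $Q(d/d\zeta)G=0$, where
$Q(t)=\prod_{j=1}^n(t-\lambda_j)$. By the assumption of this case, the open
set $U=\{|F_0|>\|G\|\}$ is not the whole plane. Put
$$B=2\Lambda+2K,\qquad X=B+5nK,\qquad E=nKX^{n-1}.$$
In the disc $|t|\le\Lambda+2K$ we have $|Q'|\le nX^{n-1}$, so a change of
$t$ by at most $2K$ within this disc changes $Q(t)$ by at most $2E$.

Let $\zeta_0\notin U$, and put
$\phi=\langle F,G(\zeta_0)\rangle/\|G(\zeta_0)\|$. Since $G(\zeta_0)$ is
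orthogonal to $p$, we have $Q(d/d\zeta)\phi=0$. The ratio $|\phi|/\|F\|$
is at least $1/\sqrt2$ at $\zeta_0$, and its gradient is at most $K$ by
(\ref{basic}). So it exceeds $1/2$ for $|\zeta-\zeta_0|\le1/(5K)$. In this
disc $w=\phi'/\phi$ satisfies $|w-\beta|\le2K$ and $|w-\lambda_j|\le B$.
Define
$$W_0=1,\qquad W_k=W_{k-1}'+(w-\lambda_k)W_{k-1},$$
so that $W_n=\phi^{-1}Q(d/d\zeta)\phi=0$. Induction on $k$, with Cauchy's
estimate on circles of radius $1/(5nK)$, gives
$$|W_k|\le X^k,\qquad
\Bigl|W_k-\prod_{j\le k}(w-\lambda_j)\Bigr|\le X^k-B^k$$
for $|\zeta-\zeta_0|\le(n-k)/(5nK)$. Hence
$|Q(w(\zeta_0))|\le X^n-B^n\le5nE$. It follows that
$|Q(\beta)|\le(5n+2)E$ outside $U$.

On $\overline U$ we have $|F_0'/F_0-\beta|\le2K$ by (\ref{basic}). So the
holomorphic function $H=Q(F_0'/F_0)$ is bounded in $U$, and
$|H|\le(5n+4)E$ on $\partial U$. By the Phragm\'en--Lindel\"of principle
the last inequality holds in $U$ as well. (Remove from $U$ a small disc
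about a point $\zeta_1\in\partial U$, apply the maximum principle to
$H^N/(\zeta-\zeta_1)$, take $N$-th roots, let $N\to\infty$, and shrink the
disc.) Thus $|Q(\beta)|\le(5n+6)E$ in the whole plane. At the origin this
gives
$$\gamma^n\le11n^2KX^{n-1}.$$
Either $\gamma\le(5n+2)K$, or $X\le4n\gamma$ and
$\gamma\le11n^2(4n)^{n-1}K$. In both cases $\gamma\le(4n)^{n+1}K$, and the
proposition is proved.

\end{document}
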